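# Geographic Gossip: A Short Proof of Efficient Averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geographic gossip averages the measurements of $n$ sensors by pairing nodes across long distances. Dimakis, Sarwate and Wainwright showed that on a random geometric graph it reaches accuracy $\epsilon$ in $O(n\log\epsilon^{-1})$ rounds and $O\big(\frac{n^{3/2}}{\sqrt{\log n}}\log\epsilon^{-1}\big)$ expected transmissions. Their proof shows that rejection sampling makes the partner nearly uniform, and then bounds a perturbed eigenvalue. We replace both steps by expanding a square: since the node that starts a round is uniform, the distribution of its partner does not matter. This gives an averaging time of at most $\lceil 6n\log\epsilon^{-1}\rceil$ for every rejection threshold, and also with no rejection at all. We recover the bound on expected cost and remove a logarithmic factor from the high-probability bound. The proofs are self-contained and use no matrices.

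## I. Introduction

Suppose that $n$ sensors are scattered over a region, each holding one measurement, and that all of them must learn the average. A gossip algorithm does this by repeatedly choosing two nodes and replacing their values by their mean. When only radio neighbors may be paired, progress is slow: on a random geometric graph, the number of transmissions is nearly quadratic in $n$ [3].

Dimakis, Sarwate and Wainwright [1], [2] reduced this cost with *geographic gossip*, in which a node sends a packet toward a random location and averages with the sensor found there. The difficulty in their analysis is that a uniform location does not give a uniform sensor. Each sensor is reached with probability equal to the area of its Voronoi cell, and these areas vary widely. Most of their proof serves to correct this bias and to bound the effect of what remains.

Our purpose is to show that the bias needs no correction. Averaging two values lowers the total squared error by half the square of their difference. The mean squared distance from a uniformly chosen value to *any* fixed number is at least the variance of the values. Hence every partner gives enough progress, provided that it is chosen independently of the node that starts the round.

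Section II describes the model and the algorithm, summarizes the results, and compares the argument with earlier work. Section III contains the proofs, and Section IV concludes. An appendix, on which nothing else depends, treats smaller transmission radii.

## II. Problem Formulation and Main Results

### A. Problem statement

We work in the model of [1].

*1) Distributed averaging:* The vector $x(k)\in\mathbb R^n$ lists the values of the nodes after $k$ rounds, and $\bar x$ is the mean of the entries of $x(0)$. We write $\|\cdot\|$ for the $\ell_2$ norm and $\vec 1$ for the all-ones vector.

**Definition 1.** The $\epsilon$-averaging time is
$$
T_{\rm ave}(n,\epsilon)=\sup_{x(0)\neq0}\ \min\Big\{k:\ \mathbb P\big(\|x(k)-\bar x\vec 1\|\ge\epsilon\|x(0)\|\big)\le\epsilon\Big\}.
$$

*2) Asynchronous time model:* Nodes wake up according to independent Poisson clocks of equal rate. Thus the node that starts a round, called the *source*, is uniform and independent of the past. Rounds do not overlap.

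*3) Communication cost:* Let $\mathcal C(n,\epsilon)$ be the number of one-hop transmissions in the first $T_{\rm ave}(n,\epsilon)$ rounds, and let $\mathcal E(n,\epsilon)$ be its expectation.

*4) Graph topology:* The nodes are independent uniform points of the unit square $C$. Two nodes are neighbors when their distance is less than
$$
r=\sqrt{\kappa\log n/n},
$$
where $\kappa\ge10$ is a constant. The analysis in [1] takes $\kappa=10$, as specified in its Lemma 1. Corollary 1 of [1] is printed without this constant, so for completeness the Appendix covers every $\kappa\ge1$.

The quantities $T_{\rm ave}$, $\mathcal C$ and $\mathcal E$ are defined for fixed node locations. "With high probability" refers to the draw of those locations as $n\to\infty$. Logarithms are natural, and in asymptotic notation $\epsilon$ is bounded away from $1$.

### B. The geographic gossip algorithm

In *greedy routing* toward a point $y$, the node holding a packet forwards it to its neighbor closest to $y$. The packet stops when no neighbor is closer to $y$ than its holder.

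Let $a_v$ be the area of the Voronoi cell of node $v$ in $C$, and fix a threshold $\tau>0$. A round with source $s$ uses fresh independent pairs $(y_1,\xi_1),(y_2,\xi_2),\dots$, each uniform on $C\times[0,1]$. The packet starts at $s$ and carries its value. The $i$th *query* runs as follows.

1. The packet is routed greedily toward the target $y_i$ and stops at some node $v$.
2. If $\xi_i\le\tau/a_v$, then $v$ accepts and routes its own value greedily back to $s$. Both nodes adopt the mean of the two values, and the round ends. (If $v=s$, nothing changes.)
3. Otherwise $v$ routes a rejection notice to $s$ and launches query $i+1$.

This acceptance rule is due to Bash et al. [4]. Taking $\tau=1$ switches rejection off.

### C. Overview of main results

Theorem 1 of [1] states that $T_{\rm ave}(n,\epsilon)=O(n\log\epsilon^{-1})$ when $\tau=\Theta(1/n)$. Our Theorem 1 shows that, with high probability,
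$$
T_{\rm ave}(n,\epsilon)\le\lceil 6n\log\epsilon^{-1}\rceil\qquad\text{for all }\tau>0\text{ and }0<\epsilon<1. \tag{1}
$$
Our Corollary 1 then gives the cost bound of [1] for every $\tau=\Omega(1/n)$:
$$
\mathcal E(n,\epsilon)=O\Big(\frac{n^{3/2}}{\sqrt{\log n}}\log\epsilon^{-1}\Big). \tag{2}
$$
The same bound holds for $\mathcal C(n,\epsilon)$ with probability greater than $1-\epsilon/2$. The corresponding estimate in [1] has an extra factor of $\log n+\log\epsilon^{-1}$.

### D. Related work and comparisons

The proof in [1], [2] is the only earlier proof of these results that we know. After treating routing, it estimates Voronoi areas and invokes the guarantees of [4] to show that the partner distribution is close to uniform. It then bounds the second eigenvalue of the expected update matrix using the Perron–Frobenius, Weyl and Rayleigh–Ritz theorems. A theorem of Boyd et al. [3] converts this into an averaging time. Equations (3) and (4) below, with Markov's inequality, replace that whole chain.

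The possibility of dropping rejection sampling is raised in [1], subject to better control of the Voronoi areas. Bénézit et al. [5] simulate the algorithm without it. Bound (1) justifies the omission with no estimate on the areas. The algorithms analyzed in [5] and by Narayanan [6] use fewer transmissions, but they have different update rules.

Several of our ingredients are known. Identity (3) is standard for averaging processes [7], [8], and the passage from second moments to averaging times follows [3]. Narayanan [6, Lemma 1] proves a contraction like (5) for affine updates in which both nodes are uniform. The principle that one uniform member of a pair can suffice appears for card shuffling in the work of Mossel, Peres and Sinclair [9]. What we add is the observation that this principle applies to geographic gossip and removes the main difficulty in its analysis.

For routing, we use the idea of Xing et al. [10] that coverage forces each greedy hop to make progress. This handles the greedy rule itself, whereas [1] counts hops along a row and then a column. The lenses in the Appendix follow Wan et al. [11].

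## III. Analysis for Random Geometric Graphs

The analysis has three steps:

1. Greedy routing reaches the node nearest to its target in $O(1/r)$ hops.
2. A query is accepted with probability bounded away from zero.
3. Each round contracts the expected squared error by a factor of $1-\frac1{2n}$.

The second step is needed only to count transmissions when rejection is switched on.

### A. Routing in $O(1/r)$ hops

**Lemma 1 (Greedy routing).** *With high probability, for every starting node and every $y\in C$, greedy routing stops at a node nearest to $y$ after at most $H=72/r$ hops.*

*Proof.* Divide $C$ into $m^2$ equal squares, where $m=\lceil 3/r\rceil$. For large $n$ we have $n/m^2\ge1.1\log n$, because $\kappa/9>1.1$. The probability that some square is empty is then at most $m^2e^{-n/m^2}\le n^{-0.1}$. Suppose that none is empty. Each square has diagonal at most $\sqrt2\,r/3<0.48r$, so every point of $C$ is within $0.48r$ of a node.

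Let the packet be at $u$. If $|u-y|>r/2$, take the point at distance $r/2$ from $u$ on the segment to $y$. A node within $0.48r$ of this point is a neighbor of $u$, and is at least $0.02r$ closer to $y$ than $u$ is. The greedy hop gains at least as much. Since $C$ has diameter $\sqrt2$, there are at most $71/r$ such hops.

If $|u-y|\le r/2$, then a node nearest to $y$ is within $0.98r$ of $u$, so at most one further hop occurs. ∎

### B. Rejection sampling

On the event of Lemma 1, a query stops at $v$ with probability $a_v$, wherever it was launched. (Targets with more than one nearest node have probability zero.) Queries are therefore accepted independently, each with probability
$$
P_a=\sum_v\min(a_v,\tau)>0 .
$$

**Lemma 2 (Acceptance probability).** *If $\tau\ge c/n$ with $0<c\le1$, then $P_a\ge c/104$ with probability at least $1-2^{-n}$.*

*Proof.* Divide $C$ into $\lfloor\sqrt n\rfloor^2$ equal squares, and let $U$ be the union of the occupied ones. There are at most $2^n$ unions of squares. A fixed union of area at most $1/4$ contains all the nodes with probability at most $4^{-n}$. Hence $U$ has area greater than $1/4$, except with probability at most $2^{-n}$.

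Each square has diagonal at most $\sqrt{8/n}$, so each point of $U$ is within that distance of its nearest node. Thus $U$ meets each Voronoi cell in area at most $8\pi/n<26/n$. Summing over the cells gives
$$
\frac14<\sum_v\min\Big(a_v,\frac{26}{n}\Big)\le\frac{26}{c}\,P_a .\qquad ∎
$$

### C. Averaging with gossip

We can now prove the main result.

**Theorem 1.** *On the event of Lemma 1, for every $\tau>0$ and $0<\epsilon<1$, geographic gossip has averaging time*
$$
T_{\rm ave}(n,\epsilon)\le K:=\lceil 6n\log\epsilon^{-1}\rceil .
$$

*Proof.* Let $z(k)=x(k)-\bar x\vec 1$. Pairwise averaging preserves sums, so the entries of $z(k)$ add up to zero. Condition on the first $k$ rounds and write $z=z(k)$. If the next round has source $s$ and accepting node $v$, then
$$
\|z(k+1)\|^2=\|z\|^2-\tfrac12(z_s-z_v)^2. \tag{3}
$$

Every query stops at the node nearest to its target, so $v$ is determined by the pairs $(y_i,\xi_i)$ alone. Given $v$, the source is therefore still uniform. Since $\sum_s z_s=0$,
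$$
\frac1n\sum_{s}(z_s-z_v)^2=\frac{\|z\|^2}{n}+z_v^2\ \ge\ \frac{\|z\|^2}{n}. \tag{4}
$$
Combining (3) and (4) gives
$$
\mathbb E\|z(k+1)\|^2\le\Big(1-\frac1{2n}\Big)\,\mathbb E\|z(k)\|^2. \tag{5}
$$
As $\|z(0)\|\le\|x(0)\|$, Markov's inequality yields
$$
\mathbb P\big(\|z(K)\|\ge\epsilon\|x(0)\|\big)\le\epsilon^{-2}e^{-K/(2n)}\le\epsilon .\qquad ∎
$$

It remains to convert rounds into transmissions.

**Corollary 1.** *Let $\tau=\Omega(1/n)$. With high probability, the node locations are such that*
$$
\mathcal E(n,\epsilon)=O\Big(\frac{n^{3/2}}{\sqrt{\log n}}\log\epsilon^{-1}\Big),
$$
*and $\mathcal C(n,\epsilon)$ obeys a bound of the same order with probability greater than $1-\epsilon/2$.*

*Proof.* Work on the events of Lemmas 1 and 2, so that $H=O(\sqrt{n/\log n})$ and $1/P_a=O(1)$. A query and its reply cost at most $2H$ transmissions, and a round contains $1/P_a$ queries on average. Hence $\mathcal E(n,\epsilon)\le2HK/P_a$, which is the first claim.

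Let $S$ count the acceptances among the first $j=\lceil4K/P_a\rceil$ queries of the whole run. Markov's inequality applied to $2^{-S}$ gives
$$
\mathbb P(S\le K-1)\le2^{K-1}(1-P_a/2)^j\le2^{K-1}e^{-2K}<\tfrac12e^{-K}\le\epsilon/2 .
$$
When $S\ge K$, these queries complete $K$ rounds, so $\mathcal C(n,\epsilon)\le2Hj=O(HK)$. ∎

**Remark.** These orders are tight. Some node takes part in each round with probability at most $2/n$. If $x(0)$ is its indicator vector, then with probability at least $(1-2/n)^k$ the relative error after $k$ rounds is still $\sqrt{1-1/n}$. Thus $T_{\rm ave}=\Omega(n\log\epsilon^{-1})$. A round also costs $\Omega(1/r)$ on average, because its first target is farther than $1/4$ from the source with probability at least $1-\pi/16$. The second claim of Corollary 1 can therefore be written as $\mathcal C(n,\epsilon)=O(\mathcal E(n,\epsilon))$.

## IV. Conclusions

The averaging time of geographic gossip follows from two facts: the source is uniform, and its partner is independent of it. Geometry serves only to guarantee this independence and to bound the cost of a round. In particular, rejection sampling can be omitted, so sensors need not compute their Voronoi areas. The proof of Theorem 1 applies unchanged to any network and partner distribution with these two properties, including geographic gossip on the cycle and the grid.

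## Appendix: Smaller Transmission Radii

Below the radius analyzed in [1], we no longer claim that every packet reaches the node nearest to its target. The argument tolerates this because, by (3), no round can increase the error.

**Proposition 1.** *Fix $\kappa\ge1$ and $0<c\le1$, and let $\tau\ge c/n$. With high probability, $T_{\rm ave}(n,\epsilon)=O(n\log\epsilon^{-1})$ and the conclusions of Corollary 1 hold.*

*Proof.* Take a square grid in $C$, of mesh $\Theta(r)$, that comes within $0.001r$ of every point of $C$. For grid points $g,h$ with $|g-h|\le r$, their *lens* is the intersection of the discs of radius $0.98r$ about them. Its area is smallest when $|g-h|=r$, and even then it exceeds $1.1r^2$. The lens is symmetric about the midpoint of $g$ and $h$, and it contains the disc of radius $0.48r$ about that midpoint. We classify lenses by the number of sides of $C$ within distance $r$ of $g$.

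- *No side.* There are $O(n)$ such lenses. Each lies in $C$, and is empty of nodes with probability at most $n^{-1.1}$.
- *One side.* There are $O(\sqrt n)$ such lenses. By symmetry each has at least half its area in $C$, so it is empty with probability at most $n^{-0.55}$.
- *Two sides.* There are $O(1)$ such lenses. Each contains a quarter disc of radius $0.48r$ lying in $C$, so it is empty with probability $o(1)$.

Thus, with high probability, every lens contains a node.

Now let a packet be at $u$ with $|u-y|\ge0.99r$, and let $b$ be the point at distance $0.99r$ from $u$ on the segment to $y$. Round $u$ and $b$ to the grid. The resulting lens supplies a node within $0.981r$ of both, so the greedy hop gains at least $0.009r$. After $O(1/r)$ hops, the packet is therefore at distance less than $0.99r$ from $y$.

Nonconsecutive nodes of a greedy route are at least $r$ apart, since otherwise the route would have skipped ahead. A disc of radius $r$ holds only $O(1)$ points with this separation, so the packet stops after $O(1)$ further hops. Call $y$ *good* if it is within $0.01r$ of a node. For good $y$, the nearest node is in range once the packet is closer than $0.99r$ to $y$, and so the packet reaches it. In particular, all replies are delivered.

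The points that are not good have expected area at most $(1-\pi(0.01r)^2/4)^n=o(1)$. By Markov's inequality, this area is at most $c/208$ with high probability. Call a pair $(y,\xi)$ *decisive* if $y$ is good and $\xi\le\tau/a_v$ for the node $v$ nearest to $y$. By Lemma 2, each pair is decisive, independently, with probability at least $p=c/104-c/208=c/208$. A decisive pair ends the round at $v$, wherever the query was launched.

Condition on the first pair of a round. If it is decisive, then the partner is fixed and the source is uniform, so (4) applies. Otherwise, (3) shows that the error does not grow. Hence (5) holds with factor $1-p/(2n)$, and
$$
T_{\rm ave}(n,\epsilon)\le K':=\lceil6np^{-1}\log\epsilon^{-1}\rceil .
$$
The proof of Corollary 1 now applies with $K'$ in place of $K$, with $p$ in place of $P_a$, and with $S$ counting decisive pairs. ∎
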